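\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\cpl}{Cpl}
\DeclareMathOperator{\law}{Law}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cplbc}{\mathrm{Cpl}_{\mathrm{bc}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\Pp}{\mathcal{P}_p}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

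\begin{document}

\title{Bounding adapted Wasserstein metrics with a single coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blanchet, Larsson, Park and Wiesel bounded the adapted Wasserstein distance $\AW_p$ in terms of the Wasserstein distance $\W_1$, Eder's modulus of continuity and a tail term. We give a short proof of their inequality. After smoothing, the two laws are contaminated into one common law. We sample one path from this law and follow it by two processes, one for each of the given laws. The resulting pair is bicausal, and one induction bounds its cost. The proof needs neither the comparison theorem for adapted total variation nor any approximation by Monge maps or by compactly supported measures. The two theorems from which the inequality was originally assembled are special cases of the same estimate, with equal or smaller constants.

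\medskip
\noindent\emph{Keywords:} adapted Wasserstein distance, bicausal coupling, modulus of continuity, contamination
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix $1\le p<\infty$ and $d,T\in\mathbb N$. Let $\Pp(\R^N)$ denote the Borel probability measures on $\R^N$ with finite $p$-th moment, and let $\cpl(\mu,\nu)$ denote the couplings of $\mu$ and $\nu$. The Wasserstein distance is
\[
\W_p(\mu,\nu)=\inf_{\pi\in\cpl(\mu,\nu)}\Big(\int|x-y|^p\,\pi(dx,dy)\Big)^{1/p}.
\]
A measure on $(\R^d)^T$ is the law of a process $X=(X_1,\dots,X_T)$, and we write $X_{s:t}=(X_s,\dots,X_t)$. The adapted version of $\W_p$ admits only couplings in which neither process anticipates the other.

\begin{df}
Let $\mu,\nu\in\Pp((\R^d)^T)$. The law of a pair $X\sim\mu$, $Y\sim\nu$ is \emph{bicausal} if, for $1\le t<T$, the vector $X_{t+1:T}$ is conditionally independent of $Y_{1:t}$ given $X_{1:t}$, and the same holds with $X$ and $Y$ exchanged. With $\cplbc(\mu,\nu)$ the set of these laws, the \emph{adapted Wasserstein distance} is
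\[
\AW_p(\mu,\nu)=\inf_{\pi\in\cplbc(\mu,\nu)}\Big(\int\sum_{t=1}^T|x_t-y_t|^p\,\pi(dx,dy)\Big)^{1/p}.
\]
\end{df}

Two laws can be close in $\W_p$ and far apart in $\AW_p$. Blanchet, Larsson, Park and Wiesel \cite{BLPW} showed that the gap is controlled by the tails of the laws and by the regularity of their kernels. The latter is measured by the iterated modulus of continuity $H_\mu$, which is recalled in Definition~\ref{df:mod}.

\begin{thm}[Bounding $\AW_p$ by $\W_1$, \cite{BLPW}]\label{thm:main}
There is a constant $C$, depending only on $d,T,p$, such that for all $\mu,\nu\in\Pp((\R^d)^T)$ and all $\sigma,R>0$,
\[
\AW_p(\mu,\nu)^p\le C\Big(R^p\,\frac{\W_1(\mu,\nu)}{\sigma}+H_\mu(\sigma)^p+H_\nu(\sigma)^p+\int_{\{|x|\ge R\}}|x|^p\,(\mu+\nu)(dx)\Big).
\]
\end{thm}

Taking suprema of the last three terms over an $\AW_p$-relatively compact set gives the form stated in \cite[Corollary 30]{BLPW}. The purpose of this paper is a simpler proof of Theorem~\ref{thm:main}.

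\subsection{Bounding \texorpdfstring{$\AW_p$}{AWp} through a common observation}

Let $\mu^\sigma$ and $\nu^\sigma$ be the laws obtained by adding independent noise of size $\sigma$. They are within $O(\W_1(\mu,\nu)/\sigma)$ of each other in total variation. The usual way to exploit this is to couple them along their common part $\mu^\sigma\wedge\nu^\sigma$. Whether a path is assigned to the common part depends on its future, however, so this coupling need not be causal. Repairing it takes a separate theorem.

We use the \emph{maximum} $\mu^\sigma\vee\nu^\sigma$ instead, normalized to a probability measure $\lambda$. Then
\[
\lambda=(1-\ep)\mu^\sigma+\ep\rho=(1-\ep)\nu^\sigma+\ep\rho',\qquad \ep=O(\W_1(\mu,\nu)/\sigma),
\]
for some probability measures $\rho,\rho'$. Thus $Z\sim\lambda$ can be read as an observation of a hidden path with law $\mu$: with probability $1-\ep$ we see the path plus noise, and otherwise we see an unrelated path. The coin that decides this is independent of the hidden path, so nothing is anticipated. The same $Z$ can equally be read as an observation of a hidden path with law $\nu$.

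It remains to follow $Z$ by a process $X\sim\mu$. At each time we draw a fresh guess of the hidden path from its posterior law, and couple the next step of $X$ optimally with the last step of the guess. The guess and $X$ are both governed by the kernels of $\mu$, so the cost of this step is exactly what the modulus of continuity measures. Following the same $Z$ by $Y\sim\nu$ gives the bicausal pair $(X,Y)$.

\subsection{Related work}

The proof in \cite{BLPW} bounds the three distances along the chain $\mu,\mu^\sigma,\nu^\sigma,\nu$. The middle link \cite[Theorem 22]{BLPW} uses an approximation by compactly supported measures and the comparison of adapted and ordinary total variation due to Eckstein and Pammer \cite{EP}. The outer links \cite[Theorem 26]{BLPW} use nearly optimal bicausal Monge maps, whose construction rests on parametrized isomorphism theorems. Hou \cite{Hou} treats the outer links for $p=1$, with a rate when the kernels are Lipschitz. Acciaio, Hou and Pammer \cite{AHP} find the sharp constant in the total variation comparison, and apply it to bound $\AW_p$ for measures with Sobolev densities. We know of no other proof of Theorem~\ref{thm:main}. The present one replaces the separate arguments for the two kinds of link by Proposition~\ref{prop:track}, and assumes none of the results just listed.

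Several of our ingredients are borrowed. The smoothing step, the estimate \eqref{eq:tv} and the recursion defining $H_\mu$ come from \cite{BLPW}. Our posterior draw is a probabilistic form of the mixture formula for smoothed kernels in \cite{Hou,BLPW}. The modulus of continuity and the argument for Lemma~\ref{lem:mod} are Eder's \cite[Lemmas 2.4 and 2.6]{Eder}. That causal closeness implies bicausal closeness is known at the level of topologies \cite{BBBE,Pammer}. Contaminating two nearby laws into the same law is a standard device for lower bounds in robust statistics; see \cite[Theorem 5.1]{CGR}. What we add is the use of this device to obtain causality, together with the resampling construction, which handles noise and contamination at once.

\subsection{Organization of the paper}

Section~\ref{sec:background} recalls the modulus of continuity and some standard facts on couplings. Section~\ref{sec:results} states the results. The corresponding proofs are in Sections~\ref{sec:pf_background} and~\ref{sec:pf_results}.

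\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm and $\|A\|_p=\E[|A|^p]^{1/p}$. The norm $\tv{\cdot}$ is the total mass of the variation of a signed measure. For $X\sim\mu$, the law of $X_{1:t}$ is $\mu_{1:t}$, and $\mu_{x_{1:t}}$ is a fixed Borel version, with values in $\Pp(\R^d)$, of $\law(X_{t+1}\mid X_{1:t}=x_{1:t})$. For $t=0$ the history is empty and this kernel is the law of $X_1$.

We fix an arbitrary noise distribution $\xi\in\Pp((\R^d)^T)$ and put
\[
M=1\vee\Big(\int|x|^p\,\xi(dx)\Big)^{1/p}.
\]
For $\sigma\ge0$, the measure $\mu^\sigma$ is the law of $X+\sigma N$, where $X\sim\mu$ and $N\sim\xi$ are independent. In particular $\mu^0=\mu$.

\section{Background}\label{sec:background}

\subsection{The modulus of continuity}

\begin{df}[\cite{Eder,BLPW}]\label{df:mod}
For $\mu\in\Pp((\R^d)^T)$, $1\le t<T$ and $\delta>0$, let
\[
\omega^{t,p}_\mu(\delta)=\sup\big\{\|\W_p(\mu_A,\mu_B)\|_p:\ A,B\sim\mu_{1:t},\ \|A-B\|_p<\delta\big\}.
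\]
Set $\omega^{t,p}_\mu(\delta)=0$ if $t=0$ or $\delta=0$. For $\sigma\ge0$, let $H_\mu(\sigma)=r_T$, where
\begin{equation}\label{eq:r}
r_0=\sigma,\qquad r_{t+1}=r_t+\omega^{t,p}_\mu(r_t).
\end{equation}
\end{df}

Note that $H_\mu(0)=0$. In the notation of \cite{BLPW}, $H_\mu(\sigma)=\sum_{t=0}^{T-1}h^{t,p}_\mu(\sigma)$. We need one property of the modulus: it can be rescaled and restricted to an event.

\begin{lem}\label{lem:mod}
Let $0\le t<T$, let $A,B\sim\mu_{1:t}$, and let $G$ be an event. For $k\ge1$ and $\delta\ge0$,
\[
\|(A-B)\ind{G}\|_p\le k\delta\quad\Longrightarrow\quad\|\W_p(\mu_A,\mu_B)\ind{G}\|_p\le k\,\omega^{t,p}_\mu(\delta).
\]
\end{lem}

\subsection{Constructing bicausal couplings}

We quote two textbook results besides the existence of regular conditional laws.
\begin{itemize}
\item For each probability kernel $\kappa$ from a measurable space to $\R^N$ there is a measurable map $\phi$ such that $\phi(a,U)\sim\kappa(a;\cdot)$ for all $a$, where $U$ is uniform on $[0,1]$ \cite[Lemma 3.22]{Kallenberg}. To \emph{draw from $\kappa(A;\cdot)$ using $U$} means to form $\phi(A,U)$.
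\item A $\W_p$-optimal coupling $\pi_{\alpha,\beta}$ of $\alpha,\beta\in\Pp(\R^d)$ can be chosen as a Borel function of $(\alpha,\beta)$ \cite[Corollary 5.22]{Villani}.
\end{itemize}
Let $(\F_t)_{t=0}^T$ be a filtration. We say that an adapted process $X$ \emph{realizes} $\mu$ if
\[
\law(X_{t+1}\mid\F_t)=\mu_{X_{1:t}}\qquad\text{for }0\le t<T.
\]
The next two facts are routine; for the first, compare \cite[Proposition 5.1]{BBLZ}.

\begin{lem}\label{lem:std}
\emph{(a)} If $X$ realizes $\mu$ and $Y$ realizes $\nu$ in one filtration, then $\law(X,Y)\in\cplbc(\mu,\nu)$.

\emph{(b)} Let $\cH$ be a $\sigma$-field and let $\alpha,\beta$ be $\cH$-measurable random elements of $\Pp(\R^d)$. Suppose that $\law(A\mid\cH)=\alpha$, and that $V$ is uniform and independent of $\cH$ and $A$ jointly. Then some measurable function $B$ of $(\alpha,\beta,A,V)$ satisfies $\law(A,B\mid\cH)=\pi_{\alpha,\beta}$.
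\end{lem}

\section{Main results}\label{sec:results}

\subsection{Following a contaminated observation}

Given a probability measure $\lambda$ on $(\R^d)^T$, take $Z\sim\lambda$ and uniform variables $U_1,V_1,\dots,U_T,V_T$, all independent. Let $\F_t$ be generated by $(Z_{1:t},U_{1:t},V_{1:t})$. This filtered space depends on $\lambda$ only.

\begin{prop}\label{prop:track}
Let $\mu\in\Pp((\R^d)^T)$, $\sigma\ge0$ and $0\le\ep<1$, and suppose that $\lambda\ge(1-\ep)\mu^\sigma$. On the space above there are a process $X$ realizing $\mu$ and an event $G$ such that
\[
\P(G^c)\le T\ep,\qquad\sum_{t=1}^T\|(X_t-Z_t)\ind{G}\|_p\le TM\,H_\mu(\sigma).
\]
\end{prop}

Two applications of the proposition give the following estimate.

\begin{thm}\label{thm:master}
For $\mu,\nu\in\Pp((\R^d)^T)$, $\sigma,\sigma'\ge0$ and $R>0$,
\[
\AW_p(\mu,\nu)\le TM\big(H_\mu(\sigma)+H_\nu(\sigma')\big)+2T^{2/p}\Big(R^p\tv{\mu^\sigma-\nu^{\sigma'}}+\int_{\{|x|\ge R\}}|x|^p\,(\mu+\nu)(dx)\Big)^{1/p}.
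\]
\end{thm}

\subsection{Bounds in terms of \texorpdfstring{$\W_1$}{W1}}

\begin{cor}\label{cor:all}
Let $\mu,\nu\in\Pp((\R^d)^T)$ and $\sigma,R>0$. In \emph{(a)} and \emph{(b)}, assume that $\xi$ has a $C^1$ density $f$ with $\nabla f\in L^1$. Then
\begin{align*}
\textup{(a)}&& \AW_p(\mu,\nu)^p&\le3^{p-1}2^pT^2\Big(R^p\|\nabla f\|_{L^1}\frac{\W_1(\mu,\nu)}{\sigma}+\int_{\{|x|\ge R\}}|x|^p\,(\mu+\nu)(dx)\Big)\\
&&&\quad+3^{p-1}T^pM^p\big(H_\mu(\sigma)^p+H_\nu(\sigma)^p\big),\\
\textup{(b)}&& \AW_p(\mu^\sigma,\nu^\sigma)^p&\le2^pT^2\Big(R^p\|\nabla f\|_{L^1}\frac{\W_1(\mu,\nu)}{\sigma}+\int_{\{|x|\ge R\}}|x|^p\,(\mu^\sigma+\nu^\sigma)(dx)\Big),\\
\textup{(c)}&& \AW_p(\mu,\mu^\sigma)&\le TM\,H_\mu(\sigma).
\end{align*}
\end{cor}

Theorem~\ref{thm:main} is part (a) with $\xi$ the standard Gaussian measure. Part (b) is \cite[Theorem 22]{BLPW}, whose constant is $6^{p-1}T2^T\ge2^pT^2$. Part (c) is \cite[Theorem 26]{BLPW}, with the same constant. The variant of (a) with smoothed tails \cite[Proposition 29]{BLPW} follows from (b), (c) and the triangle inequality for $\AW_p$.

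For completeness we also deduce the H\"older estimate \cite[Corollary 32(b)]{BLPW}. For $p=\alpha=1$ it reads $\AW_1\le C\sqrt{\W_1}$.

\begin{cor}\label{cor:holder}
Let $\mu,\nu$ be concentrated on a bounded set $F$. Suppose that their kernels are $\alpha$-H\"older with constant $L$ as maps into $(\Pp(\R^d),\W_p)$, where $0<\alpha\le1$. With $\beta=\alpha^{T-1}$,
\[
\AW_p(\mu,\nu)\le C\,\W_1(\mu,\nu)^{\beta/(p\beta+1)},
\]
where $C$ depends only on $d,T,p,L,\alpha$ and $\diam F$.
\end{cor}

\begin{rmk}
For $\sigma=\sigma'=0$, the bicausal pair built in the proof of Theorem~\ref{thm:master} satisfies $\P(X\ne Y)\le T\tv{\mu-\nu}$. So the comparison of adapted and ordinary total variation from \cite{EP} is a by-product of the argument. The sharp constant is $T-\frac12$ \cite[Theorem 2.5]{AHP}.
\end{rmk}

\section{Proofs for Section~\ref{sec:background}}\label{sec:pf_background}

\begin{proof}[Proof of Lemma~\ref{lem:mod}]
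If $t=0$ or $\delta=0$, then $\mu_A=\mu_B$ a.s.\ on $G$. Otherwise fix $c>k$ and set
\[
\gamma=\frac1{2c^p}\Big(\P\big((A,B)\in\cdot\,,\,G\big)+\P\big((B,A)\in\cdot\,,\,G\big)\Big).
\]
Both marginals of $\gamma$ equal one measure $m\le\mu_{1:t}$. Hence $\pi=\gamma+(\id,\id)_\#(\mu_{1:t}-m)$ couples $\mu_{1:t}$ with itself. Every symmetric $g$ that vanishes on the diagonal satisfies $\|g\|_{L^p(\pi)}=c^{-1}\|g(A,B)\ind{G}\|_p$. The choice $g(a,b)=|a-b|$ shows that $\pi$ is admissible in the definition of $\omega^{t,p}_\mu(\delta)$. The choice $g(a,b)=\W_p(\mu_a,\mu_b)$ then gives $\|\W_p(\mu_A,\mu_B)\ind{G}\|_p\le c\,\omega^{t,p}_\mu(\delta)$. Let $c\downarrow k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:std}]
(a) By iterated conditioning, $\law(X_{t+1:T}\mid\F_t)$ is the composition of the kernels of $\mu$ started from $X_{1:t}$. For $t=0$ this says $X\sim\mu$. For $t\ge1$ it shows that, given $X_{1:t}$, the vector $X_{t+1:T}$ is independent of $\F_t$ and hence of $Y_{1:t}$. The same applies to $Y$.

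(b) Disintegrate the measure $\law(\alpha,\beta)\otimes\pi_{\alpha,\beta}$ with respect to its last coordinate. This gives a kernel $\kappa$ with $\pi_{\alpha,\beta}(da,db)=\alpha(da)\,\kappa(\alpha,\beta,a;db)$ a.s. Draw $B$ from $\kappa(\alpha,\beta,A;\cdot)$ using $V$.
\end{proof}

\section{Proofs for Section~\ref{sec:results}}\label{sec:pf_results}

\begin{proof}[Proof of Proposition~\ref{prop:track}]
Write $\lambda=(1-\ep)\mu^\sigma+\ep\rho$ with $\rho$ a probability measure. On an auxiliary space take independent $\bar X\sim\mu$, $\bar N\sim\xi$, $\bar W\sim\rho$ and $\bar\theta\sim\mathrm{Bernoulli}(1-\ep)$. Then
\[
\bar Z=\bar\theta\,(\bar X+\sigma\bar N)+(1-\bar\theta)\,\bar W
\]
has law $\lambda$. Since $(\bar\theta,\bar Z_{1:t})$ is a function of $\bar X_{1:t}$ and of variables independent of $\bar X$,
\begin{equation}\label{eq:causal}
\law(\bar X_{t+1}\mid\bar X_{1:t},\bar\theta,\bar Z_{1:t})=\mu_{\bar X_{1:t}}.
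\end{equation}

Let $r_t$ be as in \eqref{eq:r}. By induction on $t$ we construct $X_{1:t}$, realizing $\mu$ up to time $t$, and events $G_t\in\F_t$ such that
\begin{equation}\label{eq:ind}
\P(G_t^c)\le t\ep,\qquad S_t:=\sum_{s=1}^t\|(X_s-Z_s)\ind{G_t}\|_p\le tMr_t.
\end{equation}
For $t=0$ take $G_0$ to be the whole space. The case $t=T$ is the assertion. Suppose the construction is complete up to some time $t<T$.

\smallskip
\emph{The guess.} Using $U_{t+1}$, draw a fresh pair $(X'_{1:t+1},\theta')$ from the conditional law of $(\bar X_{1:t+1},\bar\theta)$ given $\bar Z_{1:t+1}=Z_{1:t+1}$. Then
\begin{equation}\label{eq:copy}
(X'_{1:t+1},\theta',Z_{1:t+1})\overset{d}{=}(\bar X_{1:t+1},\bar\theta,\bar Z_{1:t+1}),
\end{equation}
and the triple on the left is independent of $(U_{1:t},V_{1:t})$. Let $\cH$ be generated by $\F_t$, $X'_{1:t}$ and $\theta'$. By \eqref{eq:causal}, \eqref{eq:copy} and this independence,
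\[
\law(X'_{t+1}\mid\cH)=\mu_{X'_{1:t}}.
\]

\emph{The next step.} By Lemma~\ref{lem:std}(b) with $V=V_{t+1}$, there is an $\F_{t+1}$-measurable $X_{t+1}$ such that, given $\cH$, the pair $(X'_{t+1},X_{t+1})$ is an optimal coupling of $\mu_{X'_{1:t}}$ and $\mu_{X_{1:t}}$. Since $\F_t\subseteq\cH$, it follows that $\law(X_{t+1}\mid\F_t)=\mu_{X_{1:t}}$. Put $G_{t+1}=G_t\cap\{\theta'=1\}$. This event lies in both $\cH$ and $\F_{t+1}$, and $\P(G_{t+1}^c)\le(t+1)\ep$.

\smallskip
\emph{The error.} By \eqref{eq:copy},
\begin{equation}\label{eq:noise}
\|(X'_{1:t+1}-Z_{1:t+1})\ind{G_{t+1}}\|_p\le\|\sigma\bar N\|_p\le M\sigma.
\end{equation}
Together with \eqref{eq:ind} and $\sigma\le r_t$, this gives
\[
\|(X'_{1:t}-X_{1:t})\ind{G_{t+1}}\|_p\le M\sigma+S_t\le(t+1)Mr_t.
\]
Both $X'_{1:t}$ and $X_{1:t}$ have law $\mu_{1:t}$. Conditioning on $\cH$ and applying Lemma~\ref{lem:mod}, we obtain
\[
\|(X'_{t+1}-X_{t+1})\ind{G_{t+1}}\|_p=\|\W_p(\mu_{X'_{1:t}},\mu_{X_{1:t}})\ind{G_{t+1}}\|_p\le(t+1)M\,\omega^{t,p}_\mu(r_t).
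\]
Using \eqref{eq:noise} once more for the last coordinate,
\[
S_{t+1}\le S_t+M\sigma+(t+1)M\,\omega^{t,p}_\mu(r_t)\le(t+1)Mr_{t+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
Let $\tau=\frac12\tv{\mu^\sigma-\nu^{\sigma'}}$. The measure $\mu^\sigma\vee\nu^{\sigma'}=\mu^\sigma+(\nu^{\sigma'}-\mu^\sigma)^+$ has mass $1+\tau$. Set
\[
\lambda=\frac{\mu^\sigma\vee\nu^{\sigma'}}{1+\tau},\qquad\ep=\frac{\tau}{1+\tau}.
\]
Then $\lambda$ dominates both $(1-\ep)\mu^\sigma$ and $(1-\ep)\nu^{\sigma'}$. Proposition~\ref{prop:track} gives processes $X$ and $Y$, realizing $\mu$ and $\nu$ on the same filtered space, and two events. Let $G$ be their intersection, so that $\P(G^c)\le2T\tau$.

By Lemma~\ref{lem:std}(a), $\AW_p(\mu,\nu)\le\|D\|_p\le\|D\ind{G}\|_p+\|D\ind{G^c}\|_p$, where $D=(\sum_t|X_t-Y_t|^p)^{1/p}$. On $G$ we compare both processes with $Z$:
\[
\|D\ind{G}\|_p\le\sum_{t=1}^T\big(\|(X_t-Z_t)\ind{G}\|_p+\|(Y_t-Z_t)\ind{G}\|_p\big)\le TM\big(H_\mu(\sigma)+H_\nu(\sigma')\big).
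\]
On $G^c$ we use $D^p\le2^{p-1}T(|X|^p+|Y|^p)$ and $|x|^p\le R^p+|x|^p\ind{\{|x|\ge R\}}$:
\[
\|D\ind{G^c}\|_p^p\le2^{p-1}T\Big(2R^p\,\P(G^c)+\int_{\{|x|\ge R\}}|x|^p\,(\mu+\nu)(dx)\Big).
\]
Inserting $\P(G^c)\le T\tv{\mu^\sigma-\nu^{\sigma'}}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all} and Theorem~\ref{thm:main}]
Let $f_\sigma=\sigma^{-dT}f(\cdot/\sigma)$. Integrating $\nabla f_\sigma$ along a segment gives $\|f_\sigma(\cdot-x)-f_\sigma(\cdot-y)\|_{L^1}\le\|\nabla f\|_{L^1}|x-y|/\sigma$. Averaging over a $\W_1$-optimal coupling of $\mu$ and $\nu$ yields
\begin{equation}\label{eq:tv}
\tv{\mu^\sigma-\nu^\sigma}\le\|\nabla f\|_{L^1}\frac{\W_1(\mu,\nu)}{\sigma}.
\end{equation}
Now apply Theorem~\ref{thm:master} three times.

(a) Take $\sigma'=\sigma$, and use \eqref{eq:tv} and $(a+b+c)^p\le3^{p-1}(a^p+b^p+c^p)$. With $\xi$ standard Gaussian, $M$ and $\|\nabla f\|_{L^1}$ depend only on $d,T,p$, which proves Theorem~\ref{thm:main}.

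(b) Take the pair $(\mu^\sigma,\nu^\sigma)$ with both bandwidths equal to $0$, and use \eqref{eq:tv}.

(c) Take $\nu=\mu^\sigma$ and $\sigma'=0$. The total variation term vanishes. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
We may assume $\mu\ne\nu$ and, after a translation, $0\in F$. With $R=1+\diam F$ the tail term in Theorem~\ref{thm:main} vanishes. Jensen's inequality bounds the moduli of $\mu$ and $\nu$ by $L\delta^\alpha$, so \eqref{eq:r} gives $H_\mu(\sigma)+H_\nu(\sigma)\le C\sigma^\beta$ for $\sigma\le R$. Choose $\sigma=\W_1(\mu,\nu)^{1/(p\beta+1)}\le R$. Then $\W_1(\mu,\nu)/\sigma=\sigma^{p\beta}$, and Theorem~\ref{thm:main} yields $\AW_p(\mu,\nu)\le C\sigma^\beta$.
\end{proof}

\end{document}
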